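\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\inv}{^{-1}}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\sing}{_{\rm sing}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\homc}{{\mathcal Hom}}
\newcommand{\ext}{{\mathcal Ext}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\title[$T_X$ and $\mathcal T^1_X$ for semi-smooth varieties]
{A direct computation of $T_X$ and $\mathcal T^1_X$ for semi-smooth varieties}
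\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fantechi, Franciosi and Pardini described the tangent sheaf and the sheaf
$\cT^1_X=\ext^1(\Omega_X,\OO_X)$ of a semi-smooth variety $X$ by means of its
normalization and gluing involution. We give short elementary proofs of both
theorems. The formula for $\cT^1_X$, originally obtained by degeneration to the
normal cone, comes from an explicit pairing with the conductor, which is shown to be
perfect by a one-line calculation.

\medskip
\noindent{\em keywords:} semi-smooth variety, first order deformations, conductor
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a singular variety $X$ can be smoothed depends to a large extent on the
sheaves $T_X:=\homc(\Omega_X,\OO_X)$ and $\cT^1_X:=\ext^1(\Omega_X,\OO_X)$. For
instance, the smoothing criteria of Tziolas \cite{Tz10a} and of Fantechi and
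Mir\'o-Roig \cite{FM} ask that $\cT^1_X$ be globally generated and that
$H^1(\cT^1_X)$ and $H^2(T_X)$ vanish. When the singularities are not isolated,
checking such conditions requires a global description of the two sheaves.

For simple normal crossings, $\cT^1_X$ was determined by Friedman \cite{Fr}. Tziolas
gave a determinantal formula for quasi-projective varieties with double normal
crossings, using a formal embedding as a hypersurface \cite{Tz10b}. He also computed
the degree along the double curve for a class of surfaces which allows pinch points
\cite{Tz09}. Fantechi, Franciosi and Pardini \cite{FFP} treated all
{\em semi-smooth} varieties, those modelled in the \'etale topology on
$\{u^2=v^2w\}\times\A^{n-2}$, and used the answer to smooth stable Godeaux surfaces
\cite{FFP2}. The purpose of this note is to prove their theorems by a simpler
argument.

Let $X$ be semi-smooth, with normalization $f\colon\bar X\to X$. The conductor
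defines subschemes $Y\subset X$ and $\bar Y\subset\bar X$, which form a square
\begin{equation}\label{eq:square}
\begin{CD}
\bar Y @>g>> Y\\
@VVV @VVV\\
\bar X @>f>> X.
\end{CD}
\end{equation}
Here $\bar X$, $\bar Y$ and $Y$ are smooth, $\bar Y$ is a divisor, and $g$ is a
double cover. We denote its involution by $\iota$, and mark $\iota$-invariant parts
by ``inv''. The first theorem concerns vector fields.

\begin{thm}[{\cite[Thm.~5.1]{FFP}}]\label{thm:T}
Let $X$ be a semi-smooth variety.
\begin{enumerate}
\item The identification of $T_X$ with $f_*T_{\bar X}$ over the smooth locus extends
to a natural injection $\alpha\colon T_X\to f_*T_{\bar X}$.
\item The projection of $f_*T_{\bar X}$ onto the cokernel $\cG$ of $\alpha$ factors
through $g_*(T_{\bar X}|_{\bar Y})$, and the sequence
\[
0\to (g_*T_{\bar Y})^{\rm inv}\to g_*(T_{\bar X}|_{\bar Y})\to\cG\to0
\]
is exact.
\end{enumerate}
\end{thm}

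Write $g_*\OO_{\bar Y}=\OO_Y\oplus L\inv$, and let $r\colon R\to D$ be the
isomorphism between the ramification and branch divisors of $g$. The annihilator of
$\cT^1_X$ defines a scheme $X\sing\supseteq Y$ on which $\cT^1_X$ is invertible, so
there is an exact sequence
\[
0\to\cT^1_X\otimes\cI_{Y|X\sing}\to\cT^1_X\to\cT^1_X|_Y\to0.
\]
The second theorem determines its outer terms.

\begin{thm}[{\cite[Thm.~5.5]{FFP}}]\label{thm:T1}
Let $X$ be a semi-smooth variety and set $N:=N_{\bar Y|\bar X}$. There are canonical
isomorphisms of line bundles
\begin{enumerate}
\item $\cT^1_X|_Y\cong L\otimes(\det g_*(N\inv))\inv$ on $Y$;
\item $g^*(\cT^1_X|_Y)\cong g^*(L^{\otimes2})\otimes N\otimes\iota^*N$ on $\bar Y$;
\item $\cI_{Y|X\sing}\cong r_*(N\inv|_R)$ on $D$.
\end{enumerate}
\end{thm}

In \cite{FFP}, Theorem \ref{thm:T1} is first proved when $\bar X$ is the total space
of a line bundle on $\bar Y$, by embedding $X$ in a rank two vector bundle. The
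general case is reduced to this one by degeneration to the normal cone. That
reduction needs gluing in families, a base change theorem for $\cT^1$ proved with the
cotangent complex, and the separatedness of the Picard scheme.

We replace all these steps by one observation. If $a,b$ belong to the conductor and
$z$ is a function on $\bar X$, then
\[
(za)\cdot b=a\cdot(zb)
\]
is a relation among four functions on $X$. A class in $\cT^1_X$ can be evaluated on
this relation, and the result is a pairing
\[
\cT^1_X|_Y\otimes L\inv\otimes\det g_*(N\inv)\to\OO_Y .
\]
For $z=u/v$, $a=v$, $b=u$ the relation is $u^2=v^2w$, the equation of $X$ itself, and
for this reason the pairing is perfect. Theorem \ref{thm:T} is obtained by
differentiating the formulas for the normalization, without finding generators of
$T_X$. No projectivity assumption is needed at any point.

Viewing $\cT^1$ as a module of functionals on relations is classical \cite{LS}. The
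description of the conormal sheaf of $Y$ as a direct image is used in \cite{Tz10b}.
The local model of \S\ref{ssec:charts} is the one used in \cite{FFP}, and the proof
of the standard Lemma \ref{lem:det} is essentially that of \cite[\S4.3]{FFP}. In
characteristic zero, the fact that vector fields lift to the normalization is a
theorem of Seidenberg \cite{Se}. The identity \eqref{eq:jac} is a form of Piene's
relation between the Jacobian, conductor and ramification ideals \cite{Pi}. None of
these results is assumed below.

Section \ref{sec:pairing} constructs the pairing, Section \ref{sec:local} sets up
local coordinates, and Section \ref{sec:proofs} proves the two theorems. The
appendix, which these proofs do not use, checks that the theorems apply when $X$ is
presented as a push-out.

\medskip
\noindent{\bf Notation and Conventions.}
As in \cite{FFP}, the ground field $\K$ is algebraically closed of characteristic
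$\ne2$, and a variety is a reduced equidimensional $\K$-scheme of finite type.
Derivations and differentials are taken over $\K$.

We use the following standard facts without comment. Normalization, K\"ahler
differentials, annihilators and $\ext$ sheaves of coherent sheaves, and direct images
of quasi-coherent sheaves all commute with \'etale base change. Equality of
quasi-coherent subsheaves, and bijectivity of a given map of quasi-coherent sheaves,
can be tested on an \'etale cover.

\section{The sheaf $\cT^1$ and the conductor}\label{sec:pairing}

In this section $A\subseteq\bar A$ are arbitrary $\K$-algebras, $I$ is an ideal of
$\bar A$ contained in $A$, and $B:=A/I$. Then $\bar A/A$ and $I/I^2$ are $B$-modules.

Let $\xi\in\Ext^1_A(\Omega_A,A)$ be the class of an extension
$0\to A\to F\to\Omega_A\to0$. Dividing by the submodule $I\subseteq A\subseteq F$
gives an exact sequence
\[
0\to B\to F'\to\Omega_A\to0 .
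\]
For each $a\in A$ choose a lift $\delta a\in F'$ of $da$. The ambiguity in this
choice lies in $B$, and so does the failure of $\delta$ to be a derivation. As $I$
kills $B$, for every $b\in I$ the map $b\,\delta\colon A\to F'$ is a derivation which
does not depend on the choices. For $a,b\in I$ we set
\[
\{a,b\}:=a\,\delta b+b\,\delta a\in F'.
\]
This is a lift of $d(ab)$. It is symmetric and biadditive, and the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\{ca,b\}=\{a,cb\}=c\{a,b\}+ab\,\delta c\qquad(c\in A).
\end{equation}
If $z\in\bar A$, then $za,zb\in I$, and both $\{za,b\}$ and $\{a,zb\}$ lift $d(zab)$.
Hence we may define
\begin{equation}\label{eq:Phi}
\Phi(\xi;z,a,b):=\{za,b\}-\{a,zb\}\in B.
\end{equation}

\begin{prop}\label{prop:pairing}
Formula \eqref{eq:Phi} defines a $B$-linear map
\[
\Phi\colon\Ext^1_A(\Omega_A,A)\otimes_A(\bar A/A)\otimes_B
{\textstyle\bigwedge^2_B}(I/I^2)\to B,
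\]
compatible with \'etale base change on $A$.
\end{prop}

\begin{proof}
The expression \eqref{eq:Phi} is additive in each of $z,a,b$. Multiply one of them by
$c\in A$. By \eqref{eq:leibniz}, each of the two brackets is multiplied by $c$ and
acquires the extra term $zab\,\delta c$, and these extra terms cancel. So $\Phi$ is
$A$-linear in each of $z,a,b$. It vanishes for $z=1$, and by symmetry for $a=b$.
Since it has values in $B$, it also vanishes when $a$ or $b$ is in $I^2$.

Isomorphic extensions give the same value. Let $\xi=c_1\xi_1+c_2\xi_2$ with
$c_i\in A$. By the description of the module structure of $\Ext^1$ through Baer sums,
there is an $A$-linear map $F_1'\times_{\Omega_A}F_2'\to F'$ over $\Omega_A$ which
restricts to $(c_1,c_2)\colon B\oplus B\to B$. Taking for $\delta$ the image of
$(\delta_1,\delta_2)$ shows that $\Phi$ is linear in $\xi$.

Finally, if $A\to A'$ is \'etale, then $\xi\otimes_AA'$ is an extension of
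$\Omega_{A'}$ by $A'$, and the image of a lift of $da$ is again a lift of $da$. So
\eqref{eq:Phi} is preserved.
\end{proof}

\section{Local structure of semi-smooth varieties}\label{sec:local}

Here we record what the local model says about the square \eqref{eq:square}.

\subsection{Charts}\label{ssec:charts}
Let $n\ge2$, write $t=(t_1,\dots,t_{n-2})$, and set
\[
A_0:=\K[u,v,w,t]/(u^2-v^2w),\qquad P_n:=\Spec A_0,\qquad \bar A_0:=\K[x,y,t].
\]
The substitution
\begin{equation}\label{eq:param}
u=xy,\qquad v=y,\qquad w=x^2
\end{equation}
sends the $\K[t]$-basis $\{v^iw^j,\ uv^iw^j\}$ of $A_0$ to distinct monomials, and
identifies $A_0$ with the subring $\K[x^2,t]+y\bar A_0$ of $\bar A_0$. Thus
$\bar A_0=A_0+A_0x$ is the normalization of $A_0$. The quotient $\bar A_0/A_0$ is
free on $x$ over $A_0/(u,v)=\K[w,t]$, so the conductor is $(u,v)A_0=y\bar A_0$.

\begin{defn}
A {\em chart} of a variety $X$ is an affine scheme $\Spec A$ with \'etale maps to $X$
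and to $P_n$. We call $X$ {\em semi-smooth} if it is covered by charts.
\end{defn}

Let $X$ be semi-smooth, with conductor $\cI:=\Ann(f_*\OO_{\bar X}/\OO_X)$. On a chart
we write $\bar A$ for the normalization and $I$ for the conductor, so that $B=A/I$
and $\bar B=\bar A/I$ are the rings of $Y$ and $\bar Y$. All these are pulled back
from $P_n$, and therefore:
\begin{itemize}
\item[(a)] $\bar A=A+Ax$ and $I=y\bar A=(u,v)A$. The ring $A$ is the preimage of
$B\subseteq\bar B$ in $\bar A$.
\item[(b)] $\bar B$ is a free $B$-module with basis $1,x$, and $x^2=w$.
\item[(c)] $(x,y,t)$, $(x,t)$ and $(w,t)$ are \'etale coordinates on $\Spec\bar A$,
$\Spec\bar B$ and $\Spec B$ respectively. In particular $y$ is a non-zero-divisor of
$\bar A$, and $x$ is a non-zero-divisor of $\bar B$.
\item[(d)] The conormal sequence of $P_n\subset\A^{n+1}$ gives an extension
\[
\xi_0\colon\quad 0\to A\to A^{n+1}\to\Omega_A\to0,\qquad
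1\mapsto 2u\,e_u-2vw\,e_v-v^2e_w,
\]
where the basis $e_u,e_v,e_w,e_{t_i}$ maps to $du,dv,dw,dt_i$. It is exact on the
left because $v$ is a non-zero-divisor. Dualizing, we see that $\Ext^1_A(\Omega_A,A)$
is generated by $\xi_0$ and has annihilator $J:=(u,vw,v^2)A$.
\end{itemize}
By (c), the varieties $\bar X,\bar Y,Y$ are smooth. By (d), the ideal of $X\sing$ is
$J$. Since $I^2\subseteq J\subseteq I$, the smooth locus of $X$ is $X\setminus Y$,
and $\cT^1_X|_Y$ is a line bundle with basis $\xi_0$ on each chart.

\subsection{The double cover}
By (b), the map $g$ is finite and flat of degree two. Hence
$g_*\OO_{\bar Y}=\OO_Y\oplus L\inv$, where $L\inv$ is the kernel of the trace, and
$\iota$ acts on the summands by $1$ and $-1$. On a chart $L\inv$ is generated by $x$,
the divisors $R\subset\bar Y$ and $D\subset Y$ are given by $x=0$ and $w=0$, and $r$
corresponds to $B/(w)=\bar B/(x)$. In particular the natural map
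$g^*L\inv\to\OO_{\bar Y}$ identifies $g^*L\inv$ with $\OO_{\bar Y}(-R)$.

Set $M:=N\inv$ and $E:=g_*M$. Since $\cI=f_*\OO_{\bar X}(-\bar Y)$ is an ideal of
both $\OO_X$ and $f_*\OO_{\bar X}$, with the same square in both, we have
\begin{equation}\label{eq:ident}
f_*\OO_{\bar X}/\OO_X=g_*\OO_{\bar Y}/\OO_Y=L\inv,\qquad \cI/\cI^2=E.
\end{equation}
On a chart $M$ has basis $y$, so $E$ has basis $v=y$, $u=xy$.

\begin{lem}\label{lem:det}
There is a canonical isomorphism $g^*\det E\cong M\otimes\iota^*M\otimes g^*L\inv$.
\end{lem}

\begin{proof}
As $g\circ\iota=g$, the evaluation map $g^*E\to M$ and its pull-back by $\iota$ give
a map $g^*E\to M\oplus\iota^*M$. In the bases $v,u$ and $y,\iota^*y$ it sends $v$ to
$(1,1)$ and $u$ to $(x,-x)$. Its determinant is $-2x$, and therefore identifies
$g^*\det E$ with $M\otimes\iota^*M\otimes\OO_{\bar Y}(-R)$.
\end{proof}

\section{Computing $T_X$ and $\cT^1_X$}\label{sec:proofs}

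Throughout this section $X$ is semi-smooth, and (a)--(d) refer to
\S\ref{ssec:charts}.

\subsection{The tangent sheaf}
Let $\cV\subseteq f_*T_{\bar X}$ be the preimage of $(g_*T_{\bar Y})^{\rm inv}$ under
the restriction map $f_*T_{\bar X}\to g_*(T_{\bar X}|_{\bar Y})$. Its sections are
the vector fields that are tangent to $\bar Y$ and $\iota$-invariant along it. Let
$i\colon X\setminus Y\to X$ be the inclusion. Both $T_X$ and $f_*T_{\bar X}$ are
subsheaves of $i_*T_{X\setminus Y}$: on a chart they consist of the derivations of
$A[1/v]=\bar A[1/y]$ that preserve $A$ and $\bar A$ respectively.

\begin{lem}\label{lem:V}
The subsheaves $T_X$ and $\cV$ of $i_*T_{X\setminus Y}$ are equal.
\end{lem}

\begin{proof}
We work on a chart. A section of $\cV$ is a derivation of $\bar A$ that preserves $I$
and commutes with $\iota$ on $\bar B$. It therefore preserves the invariant subring
$B$, and hence its preimage $A$.

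Conversely, let $\partial$ preserve $A$. Differentiating \eqref{eq:param} gives
\[
y\,\partial x=\partial u-x\,\partial v,\qquad 2x\,\partial x=\partial w,
\]
so that $2x(\partial u-x\,\partial v)=y\,\partial w\in I$. By (c) the class of
$\partial u-x\,\partial v$ in $\bar B$ is zero, and then (b) gives
$\partial u,\partial v\in I=y\bar A$. Thus $\partial x\in\bar A$ and
$\partial y\in y\bar A$. As also $\partial t_i\in A$, it follows from (c) that
$\partial$ is a regular vector field on $\Spec\bar A$, tangent to $\bar Y$.

The induced derivation $\bar\partial$ of $\bar B$ preserves $B$, so the derivation
$\eta:=\bar\partial-\iota^*\bar\partial\,\iota^*$ vanishes on $B$. Then
$2x\,\eta(x)=\eta(w)=0$, whence $\eta(x)=0$ and $\eta=0$. So $\partial$ is a section
of $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Take for $\alpha$ the inclusion $T_X=\cV\subseteq f_*T_{\bar X}$. Since $f$ is
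finite, the map $f_*T_{\bar X}\to g_*(T_{\bar X}|_{\bar Y})$ is onto. By the
definition of $\cV$ it induces an isomorphism
\[
\cG=f_*T_{\bar X}/\cV\cong g_*(T_{\bar X}|_{\bar Y})/(g_*T_{\bar Y})^{\rm inv}.
\qedhere
\]
\end{proof}

\subsection{The sheaf $\cT^1_X$}
It remains to evaluate the pairing of Section \ref{sec:pairing} on a chart.

\begin{proof}[Proof of Theorem \ref{thm:T1}]
(i) Apply Proposition \ref{prop:pairing} to the normalization and conductor of each
affine open subset of $X$. The resulting maps are compatible with restriction, so by
\eqref{eq:ident} they define a map of line bundles on $Y$
\[
\Phi\colon\cT^1_X|_Y\otimes L\inv\otimes\det E\to\OO_Y .
\]
On a chart the source has basis $\xi_0\otimes x\otimes(v\wedge u)$, and $\Phi$ is
still given by \eqref{eq:Phi}. We have $xv=u$ and $xu=wv$. Using $e_u,e_v,e_w$ as
lifts of $du,dv,dw$, we obtain from \eqref{eq:leibniz}
\[
\Phi(\xi_0;x,v,u)=\{u,u\}-\{v,wv\}=2u\,e_u-2vw\,e_v-v^2e_w .
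\]
By (d) the right hand side is the element $1$ of $B\subseteq F'$. Hence $\Phi$ is an
isomorphism.

\smallskip
(ii) Pull back (i) by $g$ and apply Lemma \ref{lem:det}:
\[
g^*(\cT^1_X|_Y)\cong g^*L\otimes(g^*\det E)\inv
\cong g^*(L^{\otimes2})\otimes N\otimes\iota^*N.
\]

(iii) On a chart the ideal of $R$ in $\bar X$ is $(x,y)\bar A$, and by (a)
\[
y\cdot(x,y)\bar A=u(A+Ax)+v^2(A+Ax)=(u,vw,v^2,uv)A=J.
\]
So we have an equality of ideal sheaves
\begin{equation}\label{eq:jac}
\cI_{X\sing|X}=f_*\bigl(\OO_{\bar X}(-\bar Y)\cdot\cI_{R|\bar X}\bigr).
\end{equation}
Since $\cI=f_*\OO_{\bar X}(-\bar Y)$ and $f_*$ is exact,
\[
\cI_{Y|X\sing}=\cI/\cI_{X\sing|X}=f_*\bigl(\OO_{\bar X}(-\bar Y)|_R\bigr)
=r_*(N\inv|_R).\qedhere
\]
\end{proof}

\appendix
\section{Varieties given by gluing data}

In the introduction of \cite{FFP} the two theorems are phrased for a variety $X$
obtained by gluing. One starts from a smooth variety $\bar X$ of dimension $n\ge2$, a
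smooth divisor $\bar Y\subset\bar X$, and a double cover $g\colon\bar Y\to Y$ with
$Y$ smooth. The push-out in the sense of Ferrand \cite{Fe} is then a square
\eqref{eq:square} in which $f$ is finite, $Y\to X$ is a closed embedding, and
\begin{equation}\label{eq:pushout}
\OO_X=f_*\OO_{\bar X}\times_{g_*\OO_{\bar Y}}\OO_Y .
\end{equation}
By (a)--(c) of \S\ref{ssec:charts}, every semi-smooth variety has such a description.
The converse is part of \cite[Prop.~3.11]{FFP}; we prove it so that both formulations
are covered here. The choice of coordinates follows \cite[\S A.1]{FFP}.

\begin{prop}
A variety $X$ obtained by gluing as above is semi-smooth, $f$ is its normalization,
and $Y,\bar Y$ are defined by the conductor.
\end{prop}

\begin{proof}
By \eqref{eq:pushout}, the ideal of $Y$ is $f_*\OO_{\bar X}(-\bar Y)$, and
$f_*\OO_{\bar X}/\OO_X=g_*\OO_{\bar Y}/\OO_Y=L\inv$ is a line bundle on $Y$. This
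gives the last two assertions. The open set $X\setminus Y$ is smooth, so it is
covered by charts mapping to $\{v\ne0\}\subset P_n$.

Let $p\in Y$ be a closed point, and let $\Spec A$ be an affine neighbourhood of $p$,
which we shrink as needed. Write $\bar A,B,\bar B$ for the rings of $\bar X,Y,\bar Y$
over it. Since line bundles over a semi-local ring are trivial, we may assume that
the ideal of $\bar Y$ is $I=y\bar A$. We may also choose $x\in\bar A$ whose class in
$\bar B$ generates $L\inv$. Then $u:=xy$, $v:=y$ and $w:=x^2$ lie in $A$. Moreover
$\bar A=A+Ax$, so $I=(u,v)A$.

We can arrange that $w|_Y$ has non-zero differential at $p$. If $w(p)=0$, this is
forced by the smoothness of $\bar Y$, which is locally
$\{x^2=w\}\subset Y\times\A^1$. If $w(p)\ne0$ and the differential vanishes, we
multiply $x$ by a unit of $A$ whose restriction to $Y$ has non-zero differential at
$p$. Now choose $t_i\in A$ such that $(w,t)$ are \'etale coordinates on $Y$. Then
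$(x,t)$ are \'etale coordinates on $\bar Y$ by base change, and so $(x,y,t)$ are
\'etale coordinates on $\bar X$ at the points over $p$.

The functions $u,v,w,t$ define a map $\phi\colon\Spec A\to P_n$; set $q:=\phi(p)$.
The maximal ideal of $q$ generates that of $p$, so
$\hat\phi\colon\hat\OO_{P_n,q}\to\hat\OO_{X,p}$ is surjective. The points of $\bar X$
over $p$ and the points of $\Spec\bar A_0$ over $q$ both correspond, through $x$, to
the square roots of $w(p)$. Hence $(x,y,t)$ induces an isomorphism
\[
\bar A_0\otimes_{A_0}\hat\OO_{P_n,q}\cong\bar A\otimes_A\hat\OO_{X,p},
\]
each side being the product of the completed local rings at those points. The left
side contains $\hat\OO_{P_n,q}$, by flatness of completion, so $\hat\phi$ is also
injective. Therefore $\phi$ is \'etale at $p$.
\end{proof}

\end{document}
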